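# Consistent Graded Type Theories with a Type of All Types

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dependent type theories avoid Girard's paradox by stratifying types into universes. Graded type theories add a second discipline, which measures the use of variables in a semiring. We show that the second discipline can replace the first, and determine exactly when. Graded Modal Dependent Type Theory with the axiom $\mathsf{Type}:\mathsf{Type}$ is consistent if and only if its semiring has no elements $s,k$ with $s+1+k\le s$. In particular, it is consistent over the natural numbers. We then let grades be ordinals which depend on numerical indices. The theory remains consistent, and the term which gave the paradox becomes a proof of transfinite induction. With grades below an ordinal $\Lambda$, the provable $\Pi^0_2$ statements are exactly those witnessed by a function that is descent recursive below $\Lambda$. For $\Lambda=\varepsilon_0$ this gives a consistent theory with a type of all types and no induction rule which proves every $\Pi^0_2$ theorem of Peano arithmetic.

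## 1 Introduction

A paradox of self-reference needs an object large enough to be applied to itself, and it needs to use that object more than once. Dependent type theories remove the first ingredient. Martin-Löf's original theory had a type of all types [18], Girard derived a contradiction from it [13], and hierarchies of universes have been standard since. The price is that generic definitions must carry universe levels. Many dependently-typed programming calculi keep $\mathsf{Type}:\mathsf{Type}$ instead, and make no claim to be logics.

Substructural logics remove the second ingredient: naive comprehension is consistent without contraction [16]. *Graded* type systems allow an intermediate position, in which a function type $A\to_s B$ records by an element $s$ of a semiring how the argument is used. Suppose that $A$ were equal to $A\to_s B$, and consider self-application:

$$x:A\vdash x\,x:B$$

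Here $x$ is used once as a function and $s$ times as an argument. To abstract over $x$ and obtain another element of $A$, we need $s+1\le s$. This suggests that consistency might be a property of the semiring.

Grades were combined with dependent types by McBride [20] and Atkey [3], who leave use in types unrestricted. Following a proposal of Abel [1], the Graded Modal Dependent Type Theory (GrTT) of Moon, Eades, and Orchard [21] measures use in types as well as in terms. GrTT retains a hierarchy of universes. Its normalisation argument, given for a fragment with two levels, discards the grades. The normalisation theorem of Abel, Danielsson, and Eriksson [2] likewise rests on universe stratification. Choudhury et al. [7] admit $\mathsf{Type}:\mathsf{Type}$ and prove type safety and resource soundness, but not consistency.

We remove the levels from GrTT and classify the resulting theories. Say that a preordered semiring *overflows* if

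$$s+1+k\le s\qquad\text{for some }s\text{ and }k.$$

Our main result is that **GrTT with $\mathsf{Type}:\mathsf{Type}$ is consistent exactly when its semiring does not overflow** (Theorem 3). No other assumption is made about the semiring.

Neither direction follows from the example. The theory has no recursive types, and the usual paradoxes duplicate predicates inside types, where GrTT charges for every copy. Conversely, a semiring which does not overflow can have infinite descending chains, so it need not provide a termination measure.

We also show that a consistent theory of this kind can be strong. We allow ordinal grades to depend on indices, a form of the ordered and first-class grading that [21] leaves for future work. No recursor is added. Transfinite induction is nevertheless derivable (Theorem 2), and the ordinal bounding the grades determines exactly which $\Pi^0_2$ statements are provable (Theorem 4).

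Section 2 defines the theories. Section 3 gives two case studies, which derive the paradox and transfinite induction by the same construction. Section 4 develops the metatheory and proves the main theorems. Section 5 discusses related and further work. We use the rules of [21], but none of its metatheoretic results.

## 2 GrTT⋆: Grading with a Type of All Types

### 2.1 Syntax

Let $(\mathcal R,\cdot,1,+,0,\le)$ be a *preordered semiring*, that is, a semiring with a preorder for which both operations are monotone. Multiplication need not commute. Taking $\le$ to be equality gives the setting of [21]. The theory $\mathrm{GrTT}^\star_{\mathcal R}$ has the syntax of GrTT without levels:

$$
\begin{array}{rcl}
t,u,A,B,C&::=&x\mid \mathsf{Type}\mid (x:_{(s,r)}A)\to B\mid \lambda x.t\mid t\,u\\
&\mid&(x:_rA)\otimes B\mid (t,u)\mid \mathsf{let}\,(x,y)=t\ \mathsf{in}\ u\\
&\mid&\Box_sA\mid \Box t\mid \mathsf{let}\,\Box x=t\ \mathsf{in}\ u
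\end{array}
$$

On a function type, $s$ is the use of $x$ by the function and $r$ is its use in $B$.

**Definition 1 (Overflow).** Write $a\sqsubseteq b$ if $a+k\le b$ for some $k$. The semiring *overflows* if $s+1\sqsubseteq s$ for some $s$.

**Example 1.** The following overflow:

- every finite semiring, since two of $0,1,1+1,\dots$ coincide;
- every ring, taking $k=-1$;
- every semiring with $1+1=1$, and $\mathbb N\cup\{\infty\}$.

This covers the 0-1, None-One-Tons, and security semirings of [21]. The following do not overflow, with either equality or the usual order:

- $\mathbb N$, the non-negative reals, and square matrices over $\mathbb N$;
- the integer polynomials which are zero or have positive leading coefficient, ordered by eventual dominance. Here $X,X-1,X-2,\dots$ descends forever.

### 2.2 Typing Judgments and Rules

A judgment of GrTT has the form $(\Delta\mid\sigma_1\mid\sigma_2)\odot\Gamma\vdash t:A$. The vector $\sigma_1$ is the *usage* of $t$. The *type grade* $\sigma_2$ is the usage of $A$, and $\Delta(x)$ is the usage with which the type of $x$ was formed.

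We write vectors as formal sums $\sum s_x\,x$ and abbreviate the judgment to $\Gamma\vdash t:A\triangleright\sigma_1$. The rules follow, with $\Gamma$ left implicit. In a usage $\sigma+s\,x$, the variable $x$ does not occur in $\sigma$.

$$
\frac{(x:A)\in\Gamma}{x:A\triangleright x}\ \text{Var}
\qquad
\frac{}{\mathsf{Type}:\mathsf{Type}\triangleright 0}
\qquad
\frac{A:\mathsf{Type}\triangleright\sigma}{\Box_sA:\mathsf{Type}\triangleright\sigma}
$$

$$
\frac{A:\mathsf{Type}\triangleright\sigma\qquad x:A\vdash B:\mathsf{Type}\triangleright\sigma'+r\,x}
{(x:_{(s,r)}A)\to B:\mathsf{Type}\triangleright\sigma+\sigma'\qquad (x:_rA)\otimes B:\mathsf{Type}\triangleright\sigma+\sigma'}
$$

$$
\frac{x:A\vdash t:B\triangleright\sigma+s\,x}{\lambda x.t:(x:_{(s,r)}A)\to B\triangleright\sigma}\ \text{Lam}
\qquad
\frac{t:(x:_{(s,r)}A)\to B\triangleright\sigma\qquad u:A\triangleright\sigma'}{t\,u:[u/x]B\triangleright\sigma+s\sigma'}\ \text{App}
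$$

$$
\frac{t:A\triangleright\sigma\qquad u:[t/x]B\triangleright\sigma'}{(t,u):(x:_rA)\otimes B\triangleright\sigma+\sigma'}\ \text{Pair}
\qquad
\frac{t:A\triangleright\sigma}{\Box t:\Box_sA\triangleright s\sigma}\ \text{Box}
$$

$$
\frac{t:(x:_rA)\otimes B\triangleright\sigma\qquad x:A,y:B\vdash u:[(x,y)/z]C\triangleright\sigma'+s\,x+s\,y}
{\mathsf{let}\,(x,y)=t\ \mathsf{in}\ u:[t/z]C\triangleright s\sigma+\sigma'}\ \text{Split}
$$

$$
\frac{t:\Box_sA\triangleright\sigma\qquad x:A\vdash u:[\Box x/z]C\triangleright\sigma'+s\,x}
{\mathsf{let}\,\Box x=t\ \mathsf{in}\ u:[t/z]C\triangleright\sigma+\sigma'}\ \text{Unbox}
$$

$$
\frac{t:A\triangleright\sigma\qquad A=B:\mathsf{Type}}{t:B\triangleright\sigma}\ \text{Conv}
\qquad
\frac{t:A\triangleright\sigma\qquad\sigma\le\sigma'}{t:A\triangleright\sigma'}\ \text{Sub}
$$

The unnamed rules are the *formation* rules. Sub is new, and does nothing when $\le$ is equality. Subtyping served to order levels in [21], so we replace it by equality.

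The abbreviation hides the following parts of the rules for functions.

- Var and $\mathsf{Type}:\mathsf{Type}$ require a well-formed context.
- The type grade is $\Delta(x)$ in Var and $0$ in the formation rules. Conv and Sub preserve it, and the equation in Conv has the type grade as its usage.
- Lam and App have the further premise $x:A\vdash B:\mathsf{Type}\triangleright\tau'+r\,x$. If $A$ has usage $\tau$, then the type grade is $\tau+\tau'$ for the function, $\tau'+r\,x$ for its body, $\tau$ for the argument, and $\tau'+r\sigma'$ for the application.

The rules for tensors and modalities have similar hidden premises [21]. These play no part below, since our derivations use neither construct and our consistency proof discards all hidden premises.

*Equality* is the typed congruence generated by the three $\beta$-laws and the $\eta$-laws

$$t=\lambda x.t\,x,\qquad t=\mathsf{let}\,(x,y)=t\ \mathsf{in}\ (x,y),\qquad t=\mathsf{let}\,\Box x=t\ \mathsf{in}\ \Box x.$$

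Equations are graded like the corresponding typing rules. For example, the premise of Lam and the second premise of App give $(\lambda x.t)\,u=[u/x]t$ at usage $\sigma+s\sigma'$.

We call a theory *consistent* if no type $(X:_{(s,r)}\mathsf{Type})\to X$ has a closed inhabitant.

### 2.3 Indexed Grades

Let $\Lambda>1$ be an ordinal closed under the natural (Hessenberg) sum and product, which we write $+$ and $\cdot$. The ordinals below $\Lambda$ form a commutative ordered semiring with least element $0$, in which $\alpha<\beta$ is equivalent to $\alpha+1\le\beta$. We assume that they are coded injectively by numbers so that the set of codes, the order, and both operations are primitive recursive. Examples are $\omega$, $\omega^\omega$, and $\varepsilon_0$.

The theory $\mathrm{GrTT}^\star[\Lambda]$ has *index variables* $i,j,m,n$ ranging over $\mathbb N$.

- An *index* $e$ is a primitive recursive function of the index variables in scope.
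- A *guard* $P$ is a primitive recursive predicate of them.
- A *grade* is a primitive recursive function of them whose values are ordinals bounded by some $\kappa<\Lambda$.

Judgments carry a list $\Theta$ of index variables and guards. We write $\Theta\models P$ if $P$ holds under every assignment satisfying the guards of $\Theta$. Grades are added and multiplied pointwise, and the premise of Sub is read as $\Theta\models\sigma\le\sigma'$. There are four new rules:

$$
\frac{\Theta,i,P\vdash A:\mathsf{Type}\triangleright\sigma}{\Theta\vdash\bigwedge(i\mid P).A:\mathsf{Type}\triangleright\sigma}
\qquad
\frac{\Theta,i,P\vdash t:A\triangleright\sigma}{\Theta\vdash\lambda(i\mid P).t:\bigwedge(i\mid P).A\triangleright\sigma}\ \text{ILam}
$$

$$
\frac{\Theta\vdash t:\bigwedge(i\mid P).A\triangleright\sigma\qquad\Theta\models[e/i]P}{\Theta\vdash t\,e:[e/i]A\triangleright\sigma}\ \text{IApp}
\qquad
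\frac{\Theta,P\vdash t:A\triangleright\sigma\qquad\Theta,\neg P\vdash u:A\triangleright\sigma}{\Theta\vdash\mathsf{if}\ P\ \mathsf{then}\ t\ \mathsf{else}\ u:A\triangleright\sigma}\ \text{If}
$$

These rules leave $\Delta$ and the type grade unchanged. In the first two, $i$ must not occur in $\Gamma$ or in any grade vector. We omit guards which are always true.

Equality gains congruence rules, the law $(\lambda(i\mid P).t)\,e=[e/i]t$ when $\Theta\models[e/i]P$, and the selection of a branch when $\Theta\models P$ or $\Theta\models\neg P$.

Side conditions are semantic, as in [9]. Requiring them to be proved in a fixed sound arithmetic would only remove derivations, and so would preserve consistency.

### 2.4 Operational Semantics

The relation $\leadsto$ is weak head reduction. It contracts a $\beta$-redex, an index redex whose guard holds, or a conditional with a closed guard. It may do so in the function position of an application or the scrutinee of a $\mathsf{let}$.

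Split permits $s=0$, in which case nothing is charged for evaluating the scrutinee. We therefore also allow the lazy step

$$\mathsf{let}\,(x,y)=t\ \mathsf{in}\ u\ \leadsto\ [\pi_1t/x,\pi_2t/y]u,$$

where $\pi_1t$ is $\mathsf{let}\,(x,y)=t\ \mathsf{in}\ x$, and similarly for $\pi_2t$. This step is not added to equality.

A *weak head normal form* is a term headed by a type former or an introduction, or a sequence of eliminations applied to a variable.

## 3 Case Studies

Both case studies use the following abbreviations:

$$
\begin{array}{ll}
\forall x{:}A.\,B\triangleq(x:_{(0,r)}A)\to B\qquad\qquad & A\to_sB\triangleq(x:_{(s,0)}A)\to B\quad(x\text{ fresh})\\
A\multimap B\triangleq A\to_1B & \bot\triangleq\forall X{:}\mathsf{Type}.\,X
\end{array}
$$

Each application below has an evident grade, given by the type of the function. Each term $t$ therefore has a usage $|t|$ calculated by the rules. We use Sub only where we say that a coefficient is *raised*. The annotation $r$ is always the coefficient of $x$ in $|B|$. The next lemma disposes of the hidden parts of the rules.

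**Lemma 1 (Filling in grades).** *Suppose that $\Gamma\vdash t:A$ is derivable, without tensors or modalities, when the grade vectors are ignored. Suppose also that in this derivation:*

1. *each abstraction uses its variable at the grade given by its type, the body of each index binder has usage independent of the index, and the branches of each conditional have equal usage;*
2. *each conversion consists of $\beta$-steps, in either direction, which preserve usage;*
3. *any coefficient raised inside a type belongs to a variable that is $\lambda$-bound inside that type.*

*Then the full judgment is derivable with $\Delta(x)=|\Gamma(x)|$, $\sigma_1=|t|$, and $\sigma_2=|A|$.*

*Proof.* By simultaneous induction on contexts, typing, and equality, giving each equation the common usage of its sides. Condition 1 supplies the premises of the binding rules and of If. Condition 2 supplies those of Conv. For App, if $|B|=\tau'+r\,x$, then $|[u/x]B|=\tau'+r|u|$ by induction on $B$ and condition 3. This is the type grade required by the rule. ∎

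A $\beta$-step preserves usage if the coefficient of its variable was not raised, or if its argument has usage $0$. An index step preserves usage by condition 1.

### 3.1 Recovering Girard's Paradox

We start from the universe of Hurkens [17], with predicates negated as in Coquand's variant [8]. The task is to make every predicate linear, and to arrange that every duplication has the form $s+1$.

**Theorem 1 (Graded paradox).** *If $\mathcal R$ overflows, then $\bot$ has a closed inhabitant in $\mathrm{GrTT}^\star_{\mathcal R}$.*

*Proof.* Fix $s,k$ with $s+1+k\le s$.

*Padding.* The order need not permit weakening, so we need ways to use a term $a:A$ a further $k$ times. In a proof $t:\bot$, take

$$\mathsf{pad}(t,a)\triangleq t\,(A\to_k\bot)\,a:\bot,$$

which has usage $|t|+k|a|$. In a type, take

$$J(A,a)\triangleq\forall q{:}(\forall Y{:}\mathsf{Type}.\,Y\to_k\mathsf{Type}).\ (q\,A\,a\to_0\mathsf{Type}).$$

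This type has usage $k|a|$, and it has the closed inhabitant $\mathsf{triv}\triangleq\lambda q.\lambda z.\mathsf{Type}$.

*The universe.* Define

$$
\begin{aligned}
T\,X&\triangleq(X\multimap\mathsf{Type})\multimap\mathsf{Type}\\
U&\triangleq\forall X{:}\mathsf{Type}.\,(T\,X\multimap X)\to_sT\,X\\
\mathsf{in}&\triangleq\lambda F.\lambda X.\lambda f.\lambda p.\ J(T\,X\multimap X,f)\to_0F\,(\lambda x.\,p\,(f\,(x\,X\,f)))
\end{aligned}
$$

In $\mathsf{in}$, the variables $F,p,x$ have coefficient $1$ and $X$ has coefficient $0$. The coefficient of $f$ is $k+1+s$, which we raise to $s$. Hence $\mathsf{in}:T\,U\multimap U$.

Let $\mathsf{Pred}\triangleq U\multimap\mathsf{Type}$. For $x:U$ and $p:\mathsf{Pred}$, abbreviate

$$\mathsf{out}\,x\,p\triangleq x\,U\,\mathsf{in}\,p,\qquad\delta x\triangleq\mathsf{in}\,(x\,U\,\mathsf{in}),\qquad p^\delta\triangleq\lambda x.\,p\,(\delta x).$$

Since $\mathsf{in}$ is closed, these use each parameter once. With $J_0\triangleq J(T\,U\multimap U,\mathsf{in})$, four $\beta$-steps give

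$$\mathsf{out}\,(\mathsf{in}\,F)\,p=J_0\to_0F\,p^\delta,\qquad\text{and so}\qquad\mathsf{out}\,(\delta x)\,p=J_0\to_0\mathsf{out}\,x\,p^\delta.\tag{1}$$

These steps preserve usage, because the raised variable $f$ is replaced by a closed term. We insert and remove the premise $J_0$ by ${\uparrow}h\triangleq\lambda z.h$ and ${\downarrow}h\triangleq h\,\mathsf{triv}$. Both have usage $|h|$.

*The predicates.* Read $\mathsf{out}\,x\,p$ as "no member of $x$ satisfies $p$". Define

$$
\begin{aligned}
\mathsf{Desc}\,p&\triangleq\forall x{:}U.\ \mathsf{out}\,x\,p\multimap p\,x\multimap\bot\\
\mathsf{WF}\,x&\triangleq\forall p{:}\mathsf{Pred}.\ \mathsf{Desc}\,p\to_sp\,x\multimap\bot\\
\Omega&\triangleq\mathsf{in}\,(\lambda p.\ \forall x{:}U.\ \mathsf{WF}\,x\multimap p\,x\multimap\bot)\\
\mathsf{Loop}\,z&\triangleq\forall p{:}\mathsf{Pred}.\ \mathsf{out}\,z\,p\multimap p\,(\delta z)\multimap\bot\\
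\mathsf{Bad}&\triangleq\lambda y.\ \forall q{:}\mathsf{Pred}.\ (\forall z{:}U.\ \mathsf{Loop}\,z\to_sq\,z)\multimap q\,y
\end{aligned}
$$

Thus $\mathsf{Desc}\,p$ says that $p$ has no minimal element, and $\mathsf{Loop}\,z$ says that $\delta z$ is a member of $z$. Each uses its parameter twice, so neither is ever made into a function. The abstractions in $\Omega$ and $\mathsf{Bad}$ use their variables once, giving $\Omega:U$ and $\mathsf{Bad}:\mathsf{Pred}$. The predicate $\mathsf{Bad}$ is a linear substitute for $\mathsf{Loop}$.

*The proofs.* Given $d:\mathsf{Desc}\,p$ and $l:\mathsf{Loop}\,z$, equation (1) gives:

$$
\begin{array}{lll}
d^+\triangleq\lambda x.\lambda h.\ d\,(\delta x)\,({\uparrow}h)&:\ \mathsf{Desc}\,p^\delta&\text{with usage }|d|\\
l^+\triangleq\lambda p.\lambda h.\ l\,p^\delta\,({\downarrow}h)&:\ \mathsf{Loop}\,(\delta z)\quad&\text{with usage }|l|\\
\langle z,l\rangle\triangleq\lambda q.\lambda g.\ g\,z\,l&:\ \mathsf{Bad}\,z&\text{with usage }s|l|
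\end{array}
$$

Also by (1), we have $\mathsf{out}\,\Omega\,p=J_0\to_0\forall x{:}U.\ \mathsf{WF}\,x\multimap p^\delta x\multimap\bot$. Hence the following are well typed:

$$
\begin{aligned}
\mathsf{wf}&\triangleq\lambda p.\lambda d.\lambda a.\ \mathsf{pad}\big(d\,\Omega\,({\uparrow}(\lambda x.\lambda w.\,w\,p^\delta d^+))\,a,\ d\big)&&:\mathsf{WF}\,\Omega\\
\mathsf{loop}&\triangleq\lambda p.\lambda h.\ ({\downarrow}h)\,\Omega\,\mathsf{wf}&&:\mathsf{Loop}\,\Omega\\
Q&\triangleq\lambda y.\ \mathsf{out}\,y\,\mathsf{Bad}\multimap\bot&&:\mathsf{Pred}\\
\mathsf{step}&\triangleq\lambda z.\lambda l.\lambda h.\ \mathsf{pad}\big(l\,\mathsf{Bad}\,h\,\langle\delta z,l^+\rangle,\ l\big)&&:\forall z{:}U.\ \mathsf{Loop}\,z\to_sQ\,z\\
\mathsf{desc}&\triangleq\lambda x.\lambda h.\lambda b.\ b\,Q\,\mathsf{step}\,h&&:\mathsf{Desc}\,\mathsf{Bad}
\end{aligned}
$$

The coefficients of $d$ in $\mathsf{wf}$ and of $l$ in $\mathsf{step}$ are $1+s+k$, which we raise to $s$. Every variable bound at a $\multimap$ has coefficient $1$. Every variable bound at a $\forall$ occurs, if at all, only in arguments of grade $0$. The conversions are (1) and $\beta$-steps for linear abstractions.

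Lemma 1 therefore applies, and $\mathsf{wf}\ \mathsf{Bad}\ \mathsf{desc}\ \langle\Omega,\mathsf{loop}\rangle$ is a closed term of type $\bot$. ∎

### 3.2 Recovering Transfinite Induction

Overflow was used three times above. With indexed grades, each use can be replaced by an inequality $s_j+1\le s_i$. Replacing $\bot$ by a family of types then turns the contradiction into an induction principle.

Let $j\prec i$ be a guard and $s_i$ a grade such that $j\prec i$ implies $s_j<s_i$. Both may depend on further index variables. We write $\bigwedge j{\prec}i$ and $\lambda j{\prec}i$ for binders with this guard.

**Theorem 2 (Transfinite induction).** *In $\mathrm{GrTT}^\star[\Lambda]$ there is a term, with no free term variables,*

$$\mathsf{ti}:\ \forall C{:}\big(\textstyle\bigwedge i.\mathsf{Type}\big).\ \bigwedge n.\ \Big(\bigwedge i.\ \big(\bigwedge j{\prec}i.\,C\,j\big)\multimap C\,i\Big)\to_{s_n+1}C\,n.$$

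*Proof.* No padding is needed. Define

$$
\begin{aligned}
T_i\,X&\triangleq\textstyle(\bigwedge j{\prec}i.\ X\,j\multimap\mathsf{Type})\multimap\mathsf{Type}\\
U&\triangleq\textstyle\lambda i.\ \forall X{:}(\bigwedge j.\mathsf{Type}).\ (\bigwedge j.\ T_j\,X\multimap X\,j)\to_{s_i}T_i\,X\\
\mathsf{in}&\triangleq\lambda i.\lambda F.\lambda X.\lambda f.\lambda p.\ F\,(\lambda j{\prec}i.\lambda x.\ p\,j\,(f\,j\,(x\,X\,f)))
\end{aligned}
$$

Under $\lambda j{\prec}i$, the coefficient of $f$ is $1+s_j$. We raise it to $s_i$, which is independent of $j$. Hence $\mathsf{in}:\bigwedge i.\ T_i\,U\multimap U\,i$.

Let $\mathsf{Pred}\triangleq\bigwedge i.\ U\,i\multimap\mathsf{Type}$. For $x:U\,i$, $p:\mathsf{Pred}$, and $z:\bigwedge i.\,U\,i$, abbreviate

$$
\begin{array}{ll}
\mathsf{out}_i\,x\,p\triangleq x\,U\,\mathsf{in}\,(\lambda j{\prec}i.\,p\,j)\qquad&\delta_ix\triangleq\mathsf{in}\,i\,(x\,U\,\mathsf{in})\\
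p^\delta\triangleq\lambda j.\lambda x.\ p\,j\,(\delta_jx)&z^\delta\triangleq\lambda j.\ \delta_j(z\,j)
\end{array}
$$

As before, usage-preserving $\beta$-steps give

$$\mathsf{out}_i\,(\mathsf{in}\,i\,F)\,p=F\,(\lambda j{\prec}i.\,p^\delta j),\qquad\mathsf{out}_i\,(\delta_ix)\,p=\mathsf{out}_i\,x\,p^\delta.\tag{2}$$

Now assume $C:\bigwedge i.\mathsf{Type}$ and $G:\bigwedge i.\,(\bigwedge j{\prec}i.\,C\,j)\multimap C\,i$. With $p$ and $z$ typed as above, define

$$
\begin{aligned}
\mathsf{Desc}\,p&\triangleq\textstyle\bigwedge i.\ \forall x{:}U\,i.\ \mathsf{out}_i\,x\,p\multimap p\,i\,x\multimap C\,i\\
\mathsf{WF}_i\,x&\triangleq\forall p.\ \mathsf{Desc}\,p\to_{s_i+1}p\,i\,x\multimap C\,i\\
\Omega&\triangleq\textstyle\lambda i.\ \mathsf{in}\,i\,(\lambda q.\ \bigwedge j{\prec}i.\ \forall x{:}U\,j.\ \mathsf{WF}_j\,x\multimap q\,j\,x\multimap C\,j)\\
\mathsf{Loop}\,z&\triangleq\textstyle\bigwedge i.\bigwedge j{\prec}i.\ \forall p.\ \mathsf{out}_i\,(z\,i)\,p\multimap p\,j\,(\delta_j(z\,j))\multimap C\,j\\
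\mathsf{Bad}&\triangleq\lambda i.\lambda y.\ \forall q{:}(U\,i\multimap\mathsf{Type}).\ (\forall z.\ \mathsf{Loop}\,z\to_{s_i}q\,(z\,i))\multimap q\,y\\
Q_i&\triangleq\lambda y.\ \mathsf{out}_i\,y\,\mathsf{Bad}\multimap C\,i
\end{aligned}
$$

The usages of these expressions have constant natural-number coefficients, so the index binders are permitted. Given $d:\mathsf{Desc}\,p$ and $l:\mathsf{Loop}\,z$, equation (2) gives:

$$
\begin{array}{lll}
d^+\triangleq\lambda i.\lambda x.\ d\,i\,(\delta_ix)&:\ \mathsf{Desc}\,p^\delta&\text{with usage }|d|\\
l^+\triangleq\lambda i.\lambda j{\prec}i.\lambda p.\ l\,i\,j\,p^\delta&:\ \mathsf{Loop}\,z^\delta&\text{with usage }|l|\\
\langle z,l\rangle\triangleq\lambda q.\lambda g.\ g\,z\,l&:\ \mathsf{Bad}\,i\,(z\,i)\quad&\text{with usage }s_i|l|
\end{array}
$$

It also gives $\mathsf{out}_i\,(\Omega\,i)\,p=\bigwedge j{\prec}i.\ \forall x{:}U\,j.\ \mathsf{WF}_j\,x\multimap p^\delta j\,x\multimap C\,j$. Hence:

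$$
\begin{aligned}
\mathsf{wf}&\triangleq\lambda i.\lambda p.\lambda d.\ d\,i\,(\Omega\,i)\,(\lambda j{\prec}i.\lambda x.\lambda w.\ w\,p^\delta d^+)&&:\textstyle\bigwedge i.\ \mathsf{WF}_i\,(\Omega\,i)\\
\mathsf{loop}&\triangleq\lambda i.\lambda j{\prec}i.\lambda p.\lambda h.\ h\,j\,(\Omega\,j)\,(\mathsf{wf}\,j)&&:\mathsf{Loop}\,\Omega\\
\mathsf{step}_i&\triangleq\lambda z.\lambda l.\lambda h.\ G\,i\,(\lambda j{\prec}i.\ l\,i\,j\,\mathsf{Bad}\,h\,\langle z^\delta,l^+\rangle)&&:\forall z.\ \mathsf{Loop}\,z\to_{s_i}Q_i\,(z\,i)\\
\mathsf{desc}&\triangleq\lambda i.\lambda x.\lambda h.\lambda b.\ b\,Q_i\,\mathsf{step}_i\,h&&:\mathsf{Desc}\,\mathsf{Bad}
\end{aligned}
$$

Under $\lambda j{\prec}i$, the coefficients of $d$ in $\mathsf{wf}$ and of $l$ in $\mathsf{step}_i$ are $s_j+1$. We raise both to $s_i$. The total coefficient of $d$ is then $s_i+1$ and that of $l$ is $s_i$, as their types require.

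The terms $\mathsf{wf}$ and $\mathsf{loop}$ have usage $0$, and $\mathsf{desc}$ has usage $1\cdot G$. By Lemma 1 we may take

$$\mathsf{ti}\triangleq\lambda C.\lambda n.\lambda G.\ \mathsf{wf}\,n\ \mathsf{Bad}\ \mathsf{desc}\ \langle\Omega,\mathsf{loop}\rangle.\qquad∎$$

## 4 Metatheory

We prove consistency by translating derivations into an auxiliary system where evaluation decreases an ordinal cost. Sections 4.1–4.3 develop this system for the syntax of $\mathrm{GrTT}^\star[\Lambda]$. Section 4.4 reduces every semiring without overflow to the case $\Lambda=\omega$.

### 4.1 Equality

We need an equivalence which contains equality and reduction, and for which type formers are injective. An untyped model provides one.

Locally continuous domain equations have solutions in pointed complete partial orders [22]. In particular, there is a $D$ with

$$D\cong[D^{\mathbb N}\to\mathcal P(\mathbb N)].$$

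Since $D^{\mathbb N}\cong D\times D^{\mathbb N}$, currying gives $D\cong[D\to D]$. Since $\mathcal P(\mathbb N)$ is isomorphic to its square and to its countable power, we also have $D\cong D\times D\cong D^{\mathbb N}$. Constant functions embed $\mathcal P(\mathbb N)$ in $D$. We regard numbers and codes of ordinals as elements of $D$ through singletons.

Interpret each term, typed or not, as $[\![t]\!]_{\theta\rho}\in D$. Here $\theta$ assigns numbers to index variables and $\rho$ assigns elements of $D$ to term variables.

- Abstraction and application use $D\cong[D\to D]$.
- Pairs use $D\cong D\times D$, and their eliminator binds $x,y$ to the two components of the scrutinee.
- $\Box t$ is interpreted as $t$, and its eliminator binds $x$ to the scrutinee.
- $\lambda(i\mid P).t$ is the sequence whose $n$th entry is $[\![t]\!]_{\theta[i\mapsto n]\rho}$ if $P$ holds at $n$, and the least element otherwise.
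- Index application selects an entry, and a conditional selects a branch.

Type formers are tagged tuples:

$$
\begin{array}{ll}
[\![\mathsf{Type}]\!]=\langle0,0\rangle&[\![(x:_{(s,r)}A)\to B]\!]=\langle1,s,[\![A]\!],[\![\lambda x.B]\!]\rangle\\
[\![\Box_sA]\!]=\langle2,s,[\![A]\!]\rangle\qquad&[\![(x:_rA)\otimes B]\!]=\langle3,[\![A]\!],[\![\lambda x.B]\!]\rangle\\
&[\![\bigwedge(i\mid P).A]\!]=\langle4,\{i\mid P\},[\![\lambda(i\mid P).A]\!]\rangle
\end{array}
$$

Write $t\approx_\Theta u$ if the interpretations agree for every $\rho$ and every $\theta$ satisfying $\Theta$. We omit $\Theta$ when it is empty.

**Lemma 2 (Untyped equality).**

1. *The relation $\approx_\Theta$ is a congruence, is stable under substitution, and contains the equations of Sections 2.2 and 2.3 regardless of typing. If $t\leadsto t'$, then $t\approx t'$.*
2. *The relation $\approx$ does not relate terms headed by different type formers. It relates no variable to a term headed by a type former.*
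3. *If $\approx$ relates terms headed by the same type former, then their grades $s$ agree, their guards are equivalent, and their corresponding subterms are related, under the guard if there is one.*

*Proof.* By induction on terms, the interpretation is continuous in $\rho$ and commutes with substitution. The equations hold because the maps used are isomorphisms. The lazy step holds because $\pi_1t$ and $\pi_2t$ denote the components of $t$; in particular $(\pi_1t,\pi_2t)\approx t$. Parts 2 and 3 follow by projecting from tuples. A variable may be assigned a tuple with tag $5$. ∎

### 4.2 Costs and Substitution

A *cost* is a formal sum

$$c=w+\sum_xs_x\,x+s_\diamond\,{\diamond}$$

whose coefficients are grades, where $\diamond$ is a new symbol. Costs are added, scaled, and ordered coefficientwise. We call $w$ the *weight*, and say that $c$ is *honest* if $s_\diamond=0$. For closed grades, anything below an honest cost is honest, and if $s\,c$ is honest with $s\ne0$ then so is $c$.

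**Definition 2 (Cost typing).** The judgment $\Theta;\Gamma\Vdash t:A\triangleright c$, on well-scoped terms, is generated by the displayed rules of Section 2 with costs in place of usages. There are no hidden premises, and we make four changes.

1. The formation rules become an axiom: any term headed by a type former has type $\mathsf{Type}$ at cost $0$.
2. Conv requires only $A\approx_\Theta B$.
3. App, Split, Unbox, IApp, and If add $1$ to the cost of their conclusion.
4. A new axiom Any gives $t:A\triangleright\diamond$ for all $t$ and $A$.

The axiom Any allows arbitrary terms in positions of grade $0$. Weakening by term variables, index variables, and guards is admissible by induction.

**Lemma 3 (Substitution).**

1. *If $\Theta;\Gamma,x:A,\Gamma'\Vdash t:B\triangleright c+s\,x$ and $\Theta;\Gamma\Vdash u:A\triangleright d$, then*
$$\Theta;\Gamma,[u/x]\Gamma'\Vdash[u/x]t:[u/x]B\triangleright c+s\,d.$$
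2. *Suppose that an index substitution maps assignments satisfying $\Theta'$ to assignments satisfying $\Theta$. Applying it to a derivation under $\Theta$ gives a derivation under $\Theta'$.*

*Proof.* For part 1, substitute $u$ for $x$ in all terms of the derivation, and $d$ for $x$ in all costs. Replace each use of Var on $x$ by a weakening of the derivation for $u$.

Substitution in costs is monotone, commutes with addition and scaling, and fixes constants and all other variables. Choose bound variables and indices fresh for $u$ and $d$. Then the coefficients of bound variables are unchanged, and the side condition of ILam is preserved. Conv is preserved by Lemma 2. Thus every inference remains an instance of its rule.

Part 2 holds because all conditions on grades and guards, and the relation $\approx_\Theta$, are pointwise in the assignment. ∎

### 4.3 Normalisation

In this section the index context is empty. Disregard any uses of Conv and Sub at the end of a derivation. Call the derivation *canonical* if it then ends in a formation or introduction rule. Call it *neutral* if it ends in Var, or in App, Split, Unbox, or IApp with a neutral first premise. In both cases its subject is a weak head normal form.

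**Lemma 4 (Progress with decreasing cost).** *Consider a derivation of $\Gamma\Vdash t:A\triangleright c$ with $c$ honest, which is neither canonical nor neutral. Then we can construct a derivation of $\Gamma\Vdash t':A\triangleright c'$ with $t\leadsto t'$ and $c'+1\le c$.*

*Proof.* By induction on the derivation. The last rule is not Any. For Conv and Sub, apply the induction hypothesis.

For If, the guard is closed. Take the branch whose guard is true, and discharge that guard by Lemma 3(2). This saves the $1$ added by the rule.

Next consider Split with $s=0$, scrutinee $t_1$, and body $u$ of cost $c_2$, so that $c=c_2+1$. Give $\pi_1t_1$ and $\pi_2t_1$ the required types by Any. Two uses of Lemma 3 give

$$[\pi_1t_1/x,\pi_2t_1/y]u:[(\pi_1t_1,\pi_2t_1)/z]C\triangleright c_2.$$

Since $(\pi_1t_1,\pi_2t_1)\approx t_1$, Conv restores the type $[t_1/z]C$.

Every remaining case is an elimination with $c=a\,c_1+c_2+1$. Here $c_1$ is the cost of the first premise, whose subject we call $t_1$, and $a=s\ge1$ for Split while $a=1$ otherwise. Hence $c_1$ is honest. The first premise is not neutral, by assumption.

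Suppose that it is not canonical either. The induction hypothesis gives $t_1\leadsto t_1'$ with $c_1'+1\le c_1$. Reapply the rule, using Conv and $t_1\approx t_1'$ to restore a dependent result type. The cost decreases because $a\,c_1'+1\le a(c_1'+1)\le a\,c_1$.

Suppose finally that the first premise is canonical. By Lemma 2(2), it comes from the introduction rule for the type being eliminated, at some cost $c_0\le c_1$. By Lemma 2(3), the introduced and eliminated types have the same grade $s$ or guard, where present, and have related components. Conv therefore makes each of the following substitutions well typed.

- *Functions.* The body has cost $c_0+s\,x$, and the argument has cost $d$ with $c_2=s\,d$. The reduct has cost $c_0+c_2$.
- *Tensors.* The components have costs $d_1,d_2$ with $d_1+d_2=c_0$. The body has cost $c_2+s\,x+s\,y$. The reduct has cost $s\,c_0+c_2$.
- *Modalities.* The boxed term has cost $d$ with $s\,d=c_0$. The body has cost $c_2+s\,x$. The reduct has cost $c_0+c_2$.
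- *Indices.* The index satisfies the guard, and $c_0$ is independent of the bound index. By Lemma 3(2), the reduct has cost $c_0$.

In each case $c'=a\,c_0+c_2$, so $c'+1\le c$. ∎

**Lemma 5 (Termination).** *Starting from a derivation of honest cost, repeated use of Lemma 4 reaches a canonical or neutral derivation.*

*Proof.* Each step preserves honesty and strictly decreases the weight, which is an ordinal. ∎

**Lemma 6 (Witnesses).** *Let $\Gamma_P$ be the context $X:\mathsf{Type},\ g:\bigwedge(m\mid P).X$. A derivation of $\Gamma_P\Vdash t:X\triangleright c$ with $c$ honest evaluates to one whose subject is $g\,e$, where $[e/m]P$ holds.*

*Proof.* By Lemma 2(2), a derivation at type $X$ is not canonical. By Lemma 5 we therefore reach a neutral derivation. By induction and Lemma 2, every neutral derivation in $\Gamma_P$ has one of three forms:

- subject $X$, with type $\approx\mathsf{Type}$;
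- subject $g$, with type $\approx\bigwedge(m\mid P).X$;
- subject $g\,e$, where $[e/m]P$ holds, with type $\approx X$.

Indeed, no elimination applies to the first or third form, and only IApp applies to the second. Only the third form can have type $X$. ∎

### 4.4 From Semirings to Natural Numbers

A semiring without overflow need not admit a homomorphism to $\mathbb N$. However, we need only preserve finitely many inequalities, each with a single grade on its right.

Let $G\subseteq\mathcal R$ be finite. A *formal usage* $p$ is a finite formal sum of words over $G$. It has a value in $\mathcal R$, reading words as products and the empty word as $1$. For a function $\varphi:\mathcal R\to\mathbb N$, let $p^\varphi$ be the value of $p$ in $\mathbb N$ after applying $\varphi$ to each letter.

**Lemma 7 (Regrading).** *Suppose that $\mathcal R$ does not overflow. Consider finitely many pairs $(p,s)$, where $p$ is a formal usage, $s\in G$, and $p\sqsubseteq s$ in $\mathcal R$. There is a function $\varphi:\mathcal R\to\mathbb N$ with $p^\varphi\le\varphi(s)$ for all of them.*

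*Proof.* The relation $\sqsubseteq$ is a preorder which contains $\le$, has least element $0$, and makes both operations monotone. Call $g$:

- *null* if $1\not\sqsubseteq g$;
- *small* if $1\sqsubseteq g$ but $1+1\not\sqsubseteq g$;
- *large* if $1+1\sqsubseteq g$.

Let $\mathrm{rk}(g)$ be the number of elements of $G$ strictly below $g$ in $\sqsubseteq$. Let $L\ge1$ bound both the number of words in each $p$ and their lengths. Put $N_0=1$ and $N_{n+1}=L\,N_n^L$. Define $\varphi(g)$ to be $0$, $1$, or $N_{\mathrm{rk}(g)+1}$ according as $g$ is null, small, or large. In every case $\varphi(g)\le N_{\mathrm{rk}(g)+1}$.

Fix a pair $(p,s)$, and delete from $p$ every word containing a null letter. This preserves both $p^\varphi$ and the inequality $p\sqsubseteq s$. Each remaining word lies above $1$ and above each of its letters, and lies below $s$.

If $s$ is null, no word remains. If $s$ is small, at most one word remains and its letters are small, so $p^\varphi\le1$.

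Let $s$ be large. If every remaining letter is strictly below $s$, then each has smaller rank than $s$, and

$$p^\varphi\le L\,N_{\mathrm{rk}(s)}^L=\varphi(s).$$

Otherwise some word contains a letter $g$ with $s\sqsubseteq g\sqsubseteq s$, so that $\varphi(g)=\varphi(s)$. A second word would give $s+1\sqsubseteq p\sqsubseteq s$. A large letter at another position of the same word would give $s+1\sqsubseteq g+g\sqsubseteq p\sqsubseteq s$. Both are overflows. Thus $p$ is a single word whose other letters are small, and $p^\varphi=\varphi(s)$. ∎

Write $t^\varphi$ for the result of applying $\varphi$ to every grade in $t$.

**Lemma 8 (Translation).**

1. *Suppose that $\mathcal R$ does not overflow and that $\Gamma\vdash t:A\triangleright\sigma$ in $\mathrm{GrTT}^\star_{\mathcal R}$. Then $\Gamma^\varphi\Vdash t^\varphi:A^\varphi\triangleright c$, with $\Lambda=\omega$, for some $\varphi$ and some honest $c$.*
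2. *If $\Theta;\Gamma\vdash t:A\triangleright\sigma$ in $\mathrm{GrTT}^\star[\Lambda]$, then $\Theta;\Gamma\Vdash t:A\triangleright w+\sigma$ for some grade $w$.*

*Proof.* In both parts, prune the derivation by deleting hidden premises, equality premises, and the premises of formation rules.

For part 1, assign to each remaining judgment a vector $\sum p_x\,x$ of formal usages. Calculate it by the rules, except that scaling by $s$ prefixes the letter $s$, formation rules give $0$, and Sub does nothing. By induction, the value of $p_x$ is $\sqsubseteq$ the actual coefficient of $x$. In particular, $p_x\sqsubseteq s$ whenever Lam, Split, or Unbox binds $x$ at grade $s$. Apply Lemma 7 to these finitely many pairs.

A second induction derives each translated judgment at a cost $w+\sum p_x^\varphi\,x$. At a binder, Sub raises $p_x^\varphi$ to $\varphi(s)$. At Conv, the two types are related by the untyped congruence generated by the $\beta$- and $\eta$-laws. Applying $\varphi$ preserves this congruence, so Lemma 2(1) applies.

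Part 2 is by induction. Formation rules follow from their axiom and $0\le\sigma$, and Conv follows from Lemma 2(1). For If, raise the weights of both branches to their sum. For ILam, the weight of the premise may depend on the bound index. But it is a grade, so it is bounded by a constant $\kappa<\Lambda$, and we raise it to $\kappa$. The other rules translate directly. ∎

### 4.5 Consistency and Strength

**Theorem 3 (Classification).** *Let $\mathcal R$ be any preordered semiring. Then $\mathrm{GrTT}^\star_{\mathcal R}$ is consistent if and only if $\mathcal R$ does not overflow. In the consistent case, every typable term, and in particular every type, reduces to a weak head normal form. In the other case, every closed type is inhabited.*

*Proof.* If $\mathcal R$ overflows, Theorem 1 gives a closed term of type $\bot$, which can be applied to any closed type.

Suppose that $\mathcal R$ does not overflow. Reduction does not inspect grades, so Lemmas 8 and 5 give weak head normal forms. Suppose that $t$ is a closed term of type $(X:_{(s,r)}\mathsf{Type})\to X$. By Lemma 8, weakening, and App, we obtain $\Gamma_P\Vdash t^\varphi X:X$ at honest cost for any guard $P$. Taking $P$ to be false contradicts Lemma 6. ∎

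To measure the indexed theory, define

$$\exists m.P\ \triangleq\ \forall X{:}\mathsf{Type}.\ \big(\textstyle\bigwedge(m\mid P).X\big)\multimap X.$$

**Definition 3 (Descent recursion, after [12]).** A function $f:\mathbb N\to\mathbb N$ is *descent recursive below $\Lambda$* if there are $\kappa<\Lambda$ and primitive recursive functions $h:\mathbb N^2\to\kappa$ and $o:\mathbb N^2\to\mathbb N$ such that

$$f(n)=o(n,i_n),\qquad\text{where }i_n\text{ is the least }i\text{ with }h(n,i)\le h(n,i+1).$$

**Theorem 4 (Consistency and strength).** *The theory $\mathrm{GrTT}^\star[\Lambda]$ is consistent. For a primitive recursive predicate $P(n,m)$, the following are equivalent:*

1. *the type $\bigwedge n.\,\exists m.P$ has a closed inhabitant;*
2. *some function $f$, descent recursive below $\Lambda$, satisfies $P(n,f(n))$ for all $n$.*

*Proof.* Consistency follows as in Theorem 3, using Lemma 8(2).

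*From 2 to 1.* Let $h$ and $o$ define $f$, and work under the index variable $n$. Put $s_i=h(n,i)$, and let $j\prec i$ mean that $j=i+1$ and $s_j<s_i$.

By bounded search there is a primitive recursive index $e(n,i)$ which equals $f(n)$ whenever $i_n\le i$. If $i+1\prec i$ fails, then $i_n\le i$, and so $P(n,e(n,i))$ holds. Let $C\triangleq\lambda i.\,\exists m.P$ be the constant family, and define

$$G\triangleq\lambda i.\lambda v.\ \mathsf{if}\ i+1\prec i\ \mathsf{then}\ v\,(i+1)\ \mathsf{else}\ \lambda X.\lambda g.\ g\ e(n,i).$$

Raise the coefficient of $v$ in the second branch from $0$ to $1$. Then $G$ has type $\bigwedge i.\,(\bigwedge j{\prec}i.\,C\,j)\multimap C\,i$ and usage $0$. By Theorem 2, $\lambda n.\ \mathsf{ti}\,C\,0\,G$ is the required term.

*From 1 to 2.* Let $t$ be an inhabitant. Lemma 8 gives a cost derivation for $t$ with constant weight $w<\Lambda$. For each number $n$ we extend it to a derivation

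$$\mathcal D_{n,0}\quad\text{of}\quad\Gamma_{P(n,-)}\Vdash t\,n\,X\,g:X,$$

with honest cost of weight $w+3$. Obtain $\mathcal D_{n,i+1}$ from $\mathcal D_{n,i}$ by Lemma 4, leaving it unchanged if it is canonical or neutral.

The map $(n,i)\mapsto\mathcal D_{n,i}$ is primitive recursive. To see this, code derivations as finite trees without evidence for their side conditions. All indices, guards, and grades which arise are expressions over one finite signature: numerals, sum, product, and the primitive recursive functions in the derivation for $t$. Evaluating closed expressions over this signature is primitive recursive. The construction in Lemma 4 is a structural recursion which performs substitutions and evaluates such expressions. It never needs to test $\approx$ or an entailment.

Let $h(n,i)\le w+3$ be the weight of $\mathcal D_{n,i}$. Let $o(n,i)$ be the value of $e$ if the subject of $\mathcal D_{n,i}$ is $g\,e$, and $0$ otherwise. The weight decreases strictly until evaluation ends, so evaluation ends at step $i_n$. By Lemma 6, $P(n,o(n,i_n))$ holds. ∎

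The provably total functions of Peano arithmetic are exactly the functions descent recursive below $\varepsilon_0$ [12]. That result uses elementary $h$ and $o$. Allowing primitive recursive ones gives the same class, since Peano arithmetic proves transfinite induction up to each $\kappa<\varepsilon_0$.

**Corollary 1.** *$\mathrm{GrTT}^\star[\varepsilon_0]$ is consistent and proves every $\Pi^0_2$ theorem of Peano arithmetic. Every $\Pi^0_2$ statement that it proves is witnessed by a provably total function of Peano arithmetic.*

## 5 Discussion

**Contraction and Paradox.** That restricting contraction blocks paradox is due to Grishin [16]. Girard [14] and Terui [24] obtained consistent naive set theories from light logics. The suggestion that an affine discipline should make $\mathsf{Type}:\mathsf{Type}$ harmless has also circulated informally, for instance in the design of Maia's Formality language. Our costs adapt the polynomial weights of Bounded Linear Logic [15].

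These works each fix one discipline and show that it is safe. Theorem 3 gives a necessary and sufficient condition across all semirings, in a theory with dependent elimination. Its two halves rest on the regrading of Lemma 7 and the linearised paradox of Theorem 1.

The inequality $s+1\le s$ is the graded form of the law $!A\multimap A\otimes{!A}$ of Mazza's parsimonious logic [19]. Theorem 1 shows that this much duplication already suffices for Girard's paradox, even when types are subject to the same restriction.

Sokolov and Kuklev [23] recently gave a normalising pure type system with a sort that contains itself. They avoid the paradox because their sorts are not closed under function types. Here $\mathsf{Type}$ contains every type and is closed under every type former.

**Grading and Dependent Types.** Our guarded index quantifiers follow Dal Lago and Hofmann [10] and Dal Lago and Gaboardi [9], with ordinals in place of numerical bounds. Doré [11] studies multiplicities that depend on values, over an intuitionistic host theory. Atkey [4] captures polynomial time in the run-time fragment of Quantitative Type Theory, leaving the erased fragment unrestricted. In Theorem 4 the grades bound the $\Pi^0_2$ strength of the whole theory.

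Cerda and Dal Lago [6] obtain productivity from tropical grades by requiring recursive types to be guarded. The tropical semiring overflows, so its grades alone cannot make $\mathsf{Type}:\mathsf{Type}$ consistent.

Matching at grade $0$ is a known obstacle to erasure [2], and is the reason for our lazy step. Carneiro et al. [5] prove injectivity of type formers without normalisation. Lemma 2 is more elementary, because we never need to return from the model to judgmental equality.

**Further Work.** We have proved weak head normalisation. We claim neither strong normalisation nor decidable type checking, since our costs say nothing about reduction inside arguments of grade $0$. An equality which ignores such arguments is a natural next step.

Our grades depend on indices rather than on arbitrary terms. They can still be computed by programs. For $\Lambda>\omega$, any $v:\exists m.\mathsf{true}$ determines the type $v\,\mathsf{Type}\,(\lambda m.\,\Box_mA)$. Whether consistency survives when grades are arbitrary terms, as envisaged in [21], remains open. The induction principle of Theorem 2 uses its hypothesis once, and it remains to be seen how conveniently ordinary mathematics can be developed under such constraints.

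**Conclusions.** Grades were added to dependent type theory to describe how programs use their data. They can also take over the role of universe levels. Whether the semiring overflows decides whether a type of all types is consistent, and with ordinal grades the size of the semiring decides which computations can be proved to terminate.
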